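\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Critical discrete HLS inequality]{Maximizers for the critical discrete Hardy-Littlewood-Sobolev inequality in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Li and Yin conjectured that the Hardy-Littlewood-Sobolev inequality on $\Z^n$ has a maximizing pair for critical exponents. For $n\ge 36$ we prove this for all critical exponents, provided that the order $\alpha$ is at least half the volume of the unit ball. The restriction is asymptotically sharp: for large $n$, once $\alpha$ is below this value by an exponentially small proportion, the best constant equals the Euclidean one and is not attained. Near the transition, existence follows from the positivity of a mass, which is a value of the Epstein zeta function of $\Z^n$.
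\end{abstract}

\maketitle

\section{Introduction}

Let $0<\alpha<n$ and $\lambda=n-\alpha$. We call a pair $(p,q)$ \emph{critical} if
\begin{equation}\label{crit}
1<p<q<\infty,\qquad \frac1q=\frac1p-\frac\alpha n .
\end{equation}
In terms of conjugate exponents, the equation reads $1/q+1/p'=\lambda/n$. For such pairs the Hardy-Littlewood-Sobolev (HLS) inequality states that
\begin{equation}\label{HLS}
\|I_\alpha F\|_{L^q(\R^n)}\le N\|F\|_{L^p(\R^n)},\qquad I_\alpha F(x)=\int_{\R^n}\frac{F(y)}{|x-y|^{\lambda}}\,dy .
\end{equation}
Here $N=N(n,\alpha,p)$ denotes the best constant. Lieb \cite{Lieb} proved that $N$ is attained for every critical pair, and computed it when $q=p'$. Hang \cite{Hang} proved that every nonnegative maximizer is smooth and radially decreasing about some point.

The discrete form of \eqref{HLS} goes back, for $n=1$, to Hardy, Littlewood and P\'olya \cite{HLP}. Put $k(m)=|m|^{-\lambda}$ for $m\in\Z^n\setminus\{0\}$, $k(0)=0$, and $Tf=k*f$. Then
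\begin{equation}\label{DHLS}
\sum_{i\ne j}\frac{g_if_j}{|i-j|^{\lambda}}\le K\|f\|_{\ell^p(\Z^n)}\|g\|_{\ell^{q'}(\Z^n)},
\end{equation}
where the best constant $K=K(n,\alpha,p)$ is the norm of $T:\ell^p\to\ell^q$. A maximizing pair for \eqref{DHLS} exists if and only if $T$ attains its norm. In that case we say that $K$ is attained.

Finite sections of \eqref{DHLS} in the limiting case $\alpha=0$ were studied by Li and Villavert \cite{LV} and by Cheng and Li \cite{CL}. Huang, Li and Yin \cite{HLY} proved that maximizing pairs exist in the supercritical range $1/q<1/p-\alpha/n$. They conjectured that the same holds for critical pairs \cite[Remark 1.2]{HLY}. Hua and Li \cite{HL} treated supercritical Sobolev and HLS inequalities on $\Z^n$ by concentration compactness. For the critical first order Sobolev inequality on $\Z^n$, a strict comparison with the Euclidean constant is due to He and Ji; see the account in \cite{JS}. The difficulty with critical pairs is that a maximizing sequence may spread out and converge, after rescaling, to a maximizer of \eqref{HLS}.

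Let $\omega_n$ be the volume of the unit ball of $\R^n$. Our main result is the following existence theorem.

\begin{thm}\label{thm-exist}
Assume that $n\ge36$ and $\omega_n/2\le\alpha<n$. Then for every critical pair $(p,q)$ we have $K>N$, and $K$ is attained.
\end{thm}

The excluded orders are very small: $\omega_{36}/2<10^{-7}$, and $\omega_n$ decays faster than any exponential. Nevertheless the number $\omega_n/2$ marks a true transition.

\begin{thm}\label{thm-sharp}
There is an integer $n_0$ with the following property. Assume that $n\ge n_0$ and
\[
0<\alpha\le\big(1-(3/4)^n\big)\frac{\omega_n}{2}.
\]
Then for every critical pair $(p,q)$ we have $K=N$, and $K$ is not attained.
\end{thm}

Thus in high dimensions the conjecture is decided for all exponents and all orders, except for an interval of orders of relative length $(3/4)^n$. We do not settle that interval. In dimensions below $36$ we obtain only sufficient conditions for existence and for nonexistence.

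The transition is explained by the Epstein zeta function
\[
Z(s)=\sum_{m\in\Z^n\setminus\{0\}}|m|^{-s},\qquad \operatorname{Re}s>n,
\]
which continues meromorphically to the plane, with a single pole at $s=n$. Its value at $s=\lambda$ plays the part that the mass plays in Schoen's solution of the Yamabe problem \cite{Schoen}.

\begin{thm}\label{thm-mass}
Let $n\ge1$ and $0<\alpha<\min\{2,n\}$. If $Z(n-\alpha)>0$, then for every critical pair $(p,q)$ we have $K>N$, and $K$ is attained.
\end{thm}

For large $n$ and small $\alpha$, the main contributions to $Z(n-\alpha)$ are $2n$, from the nearest neighbours, and $-n\omega_n/\alpha$, from the pole. They balance at $\alpha=\omega_n/2$. That short lattice vectors make an Epstein zeta function positive to the left of its pole was observed by Terras \cite{Terras}. The appearance of such zeta values in the error of punctured Riemann sums is familiar in numerical analysis; see, e.g., \cite{WM}.

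We first show that $K\ge N$, and that the strict inequality implies existence. This step uses an $\epsilon$-level sharp inequality together with the Brezis-Lieb lemma \cite{BL}. The scheme goes back to Aubin \cite{Aubin} and Lieb \cite{Lieb}, and was carried out for HLS inequalities on compact manifolds by Han and Zhu \cite{HZ}. The main task is to compare $K$ with $N$, although neither $N$ nor its maximizers are known explicitly for general exponents. For $\alpha<2$ we average a Euclidean maximizer over the cells of a randomly translated lattice, and this produces the mass. For $\alpha\ge2$ we test with a point mass, and bound $N$ with enough accuracy to allow $p\to1$. For Theorem \ref{thm-sharp} we dominate the discrete kernel by an average of translates of the Euclidean one.

The paper has two further sections. Section \ref{sec-large} contains the existence criterion and the proofs of Theorems \ref{thm-mass} and \ref{thm-exist}. Section \ref{sec-small} contains the kernel domination and the proof of Theorem \ref{thm-sharp}. Throughout, $(p,q)$ is a critical pair, and
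\[
\sigma_t=\frac{2\pi^{t/2}}{\Gamma(t/2)}\quad (t>0),
\]
so that $\sigma_n=n\omega_n$ is the area of the unit sphere of $\R^n$. We write $\psi=\Gamma'/\Gamma$. This function is increasing and concave on $(0,\infty)$, and $\psi(x)<\log x$ there.

\section{Case of $\alpha\ge\omega_n/2$}\label{sec-large}

We begin with two ways of passing between $\Z^n$ and $\R^n$, and deduce the existence criterion from them. These results hold for all $n\ge1$ and $0<\alpha<n$. We then prove the strict inequality, separately for $\alpha<2$ and $\alpha\ge2$.

\subsection{Averaged kernels on the lattice}

Let $Q=[0,1)^n$ and
\[
\Lambda(x)=|Q\cap(Q+x)|=\prod_{i=1}^n(1-|x_i|)_+ .
\]
The function $\Lambda$ is a probability density, and
\begin{equation}\label{affine}
\sum_{m\in\Z^n}\Lambda(x-m)=1,\qquad \sum_{m\in\Z^n}\Lambda(x-m)\,m=x .
\end{equation}
Our first kernel is defined on $\Z^n$ by
\[
\bar k(m)=\int_Q\int_Q|m+x-y|^{-\lambda}\,dx\,dy=\int_{\R^n}\Lambda(x)|m+x|^{-\lambda}\,dx .
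\]

\begin{lem}\label{lem-bar}
For every nonzero $f\in\ell^p$ we have $\|\bar k*f\|_{\ell^q}<N\|f\|_{\ell^p}$.
\end{lem}

\begin{proof}
We may assume that $f\ge0$. Let $F=f_j$ on $j+Q$. Then $\|F\|_{L^p}=\|f\|_{\ell^p}$ and $(\bar k*f)_i=\int_{i+Q}I_\alpha F$. By Jensen's inequality and \eqref{HLS},
\[
\|\bar k*f\|_{\ell^q}\le\|I_\alpha F\|_{L^q}\le N\|f\|_{\ell^p}.
\]
Suppose that the first inequality is an equality. Then $I_\alpha F$ is almost everywhere constant on each cube $i+Q$. Since $F\in L^\infty\cap L^p$ and $|x|^{-\lambda}\in L^1+L^{p'}$, the function $I_\alpha F$ is continuous. Hence it is a positive constant on $\R^n$, which contradicts $I_\alpha F\in L^q$.
\end{proof}

Our second kernel is the multilinear interpolant of $k$. For $s\in\mathbb C$ and $x\in\R^n$, put
\[
k_s^\flat(x)=\sum_{m\ne0}|m|^{-s}\Lambda(x-m).
\]
Expanding $|m|^{-s}$ about $x$ by Taylor's formula and using \eqref{affine}, we get
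\begin{equation}\label{flat}
\big|k_s^\flat(x)-|x|^{-s}\big|\le C(n,s)|x|^{-\operatorname{Re}s-2}\qquad\text{for }|x|\ge2\sqrt n,
\end{equation}
where $C(n,s)$ is locally bounded in $s$.

\begin{lem}\label{lem-flat}
Let $F,G\ge0$ satisfy $\|F\|_{L^p}=\|G\|_{L^{q'}}=1$, and let
\[
W(x)=\int_{\R^n}G(x+y)F(y)\,dy .
\]
Then for every $h>0$,
\begin{equation}\label{lower}
K\ge h^\alpha\int_{\R^n}k_\lambda^\flat(x)W(hx)\,dx .
\end{equation}
\end{lem}

\begin{proof}
Let $F_h(x)=h^{n/p}F(hx)$ and $G_h(x)=h^{n/q'}G(hx)$. For $z\in Q$ define
\[
f_j=\int_{z+j+Q}F_h,\qquad g_i=\int_{z+i+Q}G_h .
\]
By Jensen's inequality, $\|f\|_{\ell^p}\le1$ and $\|g\|_{\ell^{q'}}\le1$. Hence \eqref{DHLS} gives
\[
K\ge\int_{\R^n}\int_{\R^n}G_h(x)F_h(y)\,k\big(\lfloor x-z\rfloor-\lfloor y-z\rfloor\big)\,dx\,dy,
\]
where integer parts are taken in each coordinate. If $z$ is uniformly distributed in $Q$, so is the fractional part of $y-z$. Thus $\lfloor x-z\rfloor-\lfloor y-z\rfloor=m$ with probability $\Lambda(x-y-m)$. Averaging in $z$, we obtain
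\[
K\ge\int_{\R^n}\int_{\R^n}G_h(x)F_h(y)\,k_\lambda^\flat(x-y)\,dx\,dy .
\]
This is \eqref{lower}, because $n/p+n/q'-n=\alpha$.
\end{proof}

\subsection{Sharp constant and existence of maximizers}

\subsubsection{An existence criterion}

\begin{prop}\label{prop-ge}
$K\ge N$.
\end{prop}

\begin{proof}
The right side of \eqref{lower} equals $\int h^{-\lambda}k_\lambda^\flat(y/h)W(y)\,dy$. By \eqref{flat}, $h^{-\lambda}k_\lambda^\flat(y/h)\to|y|^{-\lambda}$ as $h\to0$, for each $y\ne0$. Fatou's lemma gives
\[
K\ge\int_{\R^n}|y|^{-\lambda}W(y)\,dy=\int_{\R^n}G\,I_\alpha F .
\]
Now take the supremum over $F$ and $G$.
\end{proof}

The next inequality is a lattice counterpart of the $\epsilon$-level HLS inequality in \cite{HZ}.

\begin{prop}\label{prop-eps}
For each $\epsilon>0$ there is $C_\epsilon$ such that
\[
\|Tf\|_{\ell^q}\le(1+\epsilon)N\|f\|_{\ell^p}+C_\epsilon\|f\|_{\ell^q}\qquad\text{for all }f\in\ell^p .
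\]
\end{prop}

\begin{proof}
Since $\bar k(m)/k(m)\to1$ as $|m|\to\infty$, there is a finitely supported $b\ge0$ with $k\le(1+\epsilon)\bar k+b$. Apply Lemma \ref{lem-bar} and Young's inequality to $|f|$, and take $C_\epsilon=\|b\|_{\ell^1}$.
\end{proof}

\begin{prop}\label{prop-crit}
If $K>N$, then $K$ is attained.
\end{prop}

\begin{proof}
Choose $f^{(l)}\ge0$ with $\|f^{(l)}\|_{\ell^p}=1$ and $\|Tf^{(l)}\|_{\ell^q}\to K$. Proposition \ref{prop-eps}, with $(1+\epsilon)N<K$, shows that $\liminf\|f^{(l)}\|_{\ell^q}>0$. Since
\[
\|f^{(l)}\|_{\ell^q}^q\le\|f^{(l)}\|_{\ell^\infty}^{q-p},
\]
we may translate each $f^{(l)}$ so that $\liminf f^{(l)}_0>0$. Along a subsequence, $f^{(l)}$ converges pointwise and weakly in $\ell^p$ to some $f\ne0$. We have $k\in\ell^{p'}$ because $\lambda p'>n$. Hence $Tf^{(l)}\to Tf$ pointwise.

Let $t=\|f\|_{\ell^p}^p\in(0,1]$. The Brezis-Lieb lemma \cite{BL} gives $\|f^{(l)}-f\|_{\ell^p}^p\to1-t$ and
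\[
K^q=\|Tf\|_{\ell^q}^q+\lim_{l\to\infty}\|T(f^{(l)}-f)\|_{\ell^q}^q\le K^q\big(t^{q/p}+(1-t)^{q/p}\big).
\]
As $q>p$, this forces $t=1$. So $f^{(l)}\to f$ in $\ell^p$, and $f$ is a maximizer.
\end{proof}

\subsubsection{Strict inequality for $\alpha<2$}

We first identify the mass.

\begin{lem}\label{lem-mass}
If $0<\alpha<\min\{2,n\}$, then $k_\lambda^\flat-|x|^{-\lambda}\in L^1(\R^n)$ and
\[
\int_{\R^n}\big(k_\lambda^\flat(x)-|x|^{-\lambda}\big)\,dx=Z(\lambda).
\]
\end{lem}

\begin{proof}
By \eqref{flat}, the integral
\[
D(s)=\int_{\R^n}\big(k_s^\flat(x)-|x|^{-s}\mathbf 1_{\{|x|>1\}}\big)\,dx
\]
converges absolutely and is holomorphic for $\operatorname{Re}s>n-2$. For $\operatorname{Re}s>n$ we may integrate the two terms separately, and find $D(s)=Z(s)-\sigma_n/(s-n)$. By analytic continuation,
\[
Z(\lambda)=D(\lambda)-\frac{\sigma_n}{\alpha}=D(\lambda)-\int_{|x|\le1}|x|^{-\lambda}\,dx . \qedhere
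\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-mass}.}
Let $F\ge0$ be a maximizer of \eqref{HLS} with $\|F\|_{L^p}=1$, and let $G=(I_\alpha F/N)^{q-1}$. Then $G>0$, $\|G\|_{L^{q'}}=1$ and $\int G\,I_\alpha F=N$. By the theorem of Hang \cite{Hang} recalled in the introduction, $F$ is bounded, so $F\in L^q$. The function $W$ of Lemma \ref{lem-flat} is therefore bounded and continuous, and $W(0)=\int FG>0$.

By scaling, $h^\alpha\int|x|^{-\lambda}W(hx)\,dx=N$ for all $h>0$. Thus \eqref{lower} reads
\[
K\ge N+h^\alpha\int_{\R^n}\big(k_\lambda^\flat(x)-|x|^{-\lambda}\big)W(hx)\,dx .
\]
By Lemma \ref{lem-mass} and dominated convergence, the last integral tends to $Z(\lambda)W(0)>0$ as $h\to0$. Hence $K>N$, and Proposition \ref{prop-crit} applies. \qed

\medskip

To verify the positivity of the mass we use the bound
\begin{equation}\label{sigma}
\sigma_n\le2\cdot2^{-n/2}\qquad\text{for }n\ge36 .
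\end{equation}
Indeed, $2^{n/2}\sigma_n/2$ is the value of $(2\pi)^x/\Gamma(x)$ at $x=n/2$. This function decreases for $x\ge18$, and $(2\pi)^{18}<2.4\cdot10^{14}<17!$.

\begin{prop}\label{prop-pos}
If $n\ge36$ and $\omega_n/2\le\alpha<2$, then $Z(n-\alpha)>0$.
\end{prop}

\begin{proof}
Let $\Theta(t)=\sum_{m\in\Z^n}e^{-\pi t|m|^2}$. The classical continuation formula for $Z$, which follows from $\Theta(1/t)=t^{n/2}\Theta(t)$, is
\[
\frac{2}{\sigma_\lambda}Z(\lambda)=-\frac2\lambda-\frac2\alpha+\int_1^\infty(\Theta(t)-1)\big(t^{\lambda/2}+t^{\alpha/2}\big)\frac{dt}t .
\]
For $m\ne0$ we have
\[
\frac{\sigma_\lambda}2\int_1^\infty e^{-\pi t|m|^2}t^{\lambda/2}\frac{dt}t
=|m|^{-\lambda}-\frac{\sigma_\lambda}2\int_0^1e^{-\pi t|m|^2}t^{\lambda/2}\frac{dt}t
\ge|m|^{-\lambda}-\frac{\sigma_\lambda}\lambda .
\]
We use this for the $2n$ vectors of length $1$ and the $2n(n-1)$ vectors of length $\sqrt2$, and discard the remaining positive terms. This gives
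\begin{equation}\label{Zlow}
Z(\lambda)\ge2n+2n(n-1)2^{-n/2}-\frac{\sigma_\lambda}\alpha-\frac{2n^2+1}{n-2}\,\sigma_\lambda .
\end{equation}
Put $B=n/(2\pi)>1$. From $\psi(x)<\log x$ we get $\sigma_\lambda\le B^{\alpha/2}\sigma_n$. Since $\alpha<2$, we have $B^{\alpha/2}\le B$ and, by convexity, $B^{\alpha/2}\le1+\alpha B/2$. Also $\sigma_n/\alpha\le2n$ by hypothesis. Therefore
\[
\frac{\sigma_\lambda}\alpha+\frac{2n^2+1}{n-2}\,\sigma_\lambda
\le2n+B\Big(\frac12+\frac{2n^2+1}{n-2}\Big)\sigma_n\le2n+\frac{n^2}2\sigma_n .
\]
By \eqref{sigma} and \eqref{Zlow}, $Z(\lambda)\ge(n^2-2n)2^{-n/2}>0$.
\end{proof}

\subsubsection{Strict inequality for $\alpha\ge2$}

Both kernels are symmetric, so $K$ and $N$ do not change when $(p,q)$ is replaced by $(q',p')$. We may therefore assume that
\begin{equation}\label{delta}
\delta:=\frac q{p'}\in(0,1].
\end{equation}
By \eqref{crit}, $\lambda q=n(1+\delta)$. Applying $T$ to the indicator function of the origin, we see that
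\begin{equation}\label{point}
K^q\ge\sum_{m\ne0}|m|^{-\lambda q}=Z(n+n\delta).
\end{equation}
We shall place the number $\omega_n/\delta$ between $N^q$ and $Z(n+n\delta)$. The difference $Z(n+n\delta)-\omega_n/\delta$ stays bounded as $\delta\to0$, so no constant factor may be lost in the estimate of $N^q$.

We use Bliss's inequality \cite{Bliss}; see also \cite[Theorem 270]{HLP}. It states that for $1<p<q$, $r=q/p-1$, $\delta=q/p'$ and $\varphi\ge0$,
\begin{equation}\label{bliss}
\int_0^\infty\Big(\int_0^s\varphi\Big)^q\frac{ds}{s^{1+\delta}}\le\frac{A^r}{\delta}\Big(\int_0^\infty\varphi^p\Big)^{q/p},
\qquad A=\frac{r\,\Gamma(q/r)}{\Gamma(1/r)\Gamma((q-1)/r)} .
\end{equation}

\begin{lem}\label{lem-N}
If $n\ge36$, $2\le\alpha<n$ and \eqref{delta} holds, then $N^q\le\omega_n/\delta$.
\end{lem}

\begin{proof}
\emph{Case 1: $\alpha=2$.} By Riesz's rearrangement inequality it suffices to estimate $I_2F$ for radial $F\ge0$ with $\|F\|_{L^p}=1$. Write $F(x)=\varphi(\omega_n|x|^n)$ and
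\[
H(x)=|x|^{-\lambda}\int_{|y|<|x|}F(y)\,dy .
\]
Since $\lambda=n-2$, Newton's theorem gives
\[
I_2F(x)=\int_{\R^n}\frac{F(y)\,dy}{\max\{|x|,|y|\}^{\lambda}}=\lambda\int_1^\infty H(tx)\frac{dt}t .
\]
By Minkowski's inequality, $\|I_2F\|_{L^q}\le(\lambda q/n)\|H\|_{L^q}=(1+\delta)\|H\|_{L^q}$. The substitution $s=\omega_n|x|^n$ and \eqref{bliss} yield $\|H\|_{L^q}^q\le\omega_n^{1+\delta}A^r/\delta$.

To estimate $A$, put $a=1/r$ and $b=\delta/r$. Since $q=1+r+\delta$, we have
\[
A=\frac{\Gamma(1+a+b)}{\Gamma(1+a)\Gamma(1+b)} .
\]
By the concavity of $\psi$, and because $-\psi(1)<\log2$,
\[
\log A=\int_0^b\big(\psi(1+a+t)-\psi(1+t)\big)\,dt\le b\big(\psi(1+a)-\psi(1)\big)\le b\log(2+2a).
\]
Here $r=2q/n$, so $a\le n/2$ and $A^r\le(2n)^\delta$. Finally $q=n(1+\delta)/(n-2)\le3$, so $(1+\delta)^q\le e^{3\delta}$. Altogether, by \eqref{sigma},
\[
N^q\le\big(2e^3\sigma_n\big)^\delta\,\frac{\omega_n}\delta\le\frac{\omega_n}\delta .
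\]

\emph{Case 2: $\alpha>2$.} Let $\theta=\lambda/(n-2)\in(0,1)$, and define $q_1=\theta q$ and $p_1'=\theta p'$. Then $1/q_1+1/p_1'=(n-2)/n$. So $(p_1,q_1)$ is a critical pair of order $2$, with the same value of $\delta$. Let $N_1=N(n,2,p_1)$.

Let $u$ and $v$ be probability densities on $\R^n$. Jensen's inequality for the measure $d\mu=v(x)u(y)\,dx\,dy$ gives
\begin{align*}
\iint\frac{v(x)^{1/q'}u(y)^{1/p}}{|x-y|^{\lambda}}\,dx\,dy
&=\int\Big(\frac{v(x)^{-1/q_1}u(y)^{-1/p_1'}}{|x-y|^{n-2}}\Big)^\theta d\mu\\
&\le\Big(\iint\frac{v(x)^{1/q_1'}u(y)^{1/p_1}}{|x-y|^{n-2}}\,dx\,dy\Big)^\theta\le N_1^\theta .
\end{align*}
Hence $N^q\le N_1^{q_1}\le\omega_n/\delta$ by Case 1.
\end{proof}

\begin{lem}\label{lem-Z}
If $n\ge36$ and $\delta>0$, then $Z(n+n\delta)>\omega_n/\delta$.
\end{lem}

\begin{proof}
Let $s=n+n\delta$, $a=\sqrt n/2$ and $R=na$. If $|x|>R-a$, a lattice point $m$ nearest to $x$ satisfies $1<|m|\le|x|+a$. Hence
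\begin{align*}
\sum_{|m|>1}|m|^{-s}&\ge\int_{|x|>R-a}\frac{dx}{(|x|+a)^s}
=\sigma_n\int_R^\infty\Big(1-\frac at\Big)^{n-1}\frac{dt}{t^{1+n\delta}}\\
&\ge\sigma_n\Big(\frac{R^{-n\delta}}{n\delta}-na\int_R^\infty\frac{dt}{t^2}\Big)
\ge\frac{\omega_n}\delta-\sigma_n(\log R+1).
\end{align*}
The vectors of length $1$ contribute a further $2n$, which exceeds $\sigma_n(\log R+1)$ by \eqref{sigma}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-exist}.}
For $\alpha<2$, combine Proposition \ref{prop-pos} with Theorem \ref{thm-mass}. For $\alpha\ge2$ we may assume \eqref{delta} when comparing the constants. Then \eqref{point} and Lemmas \ref{lem-N} and \ref{lem-Z} give
\[
K^q\ge Z(n+n\delta)>\frac{\omega_n}\delta\ge N^q .
\]
So $K>N$, and $K$ is attained by Proposition \ref{prop-crit}. \qed

\section{Case of $\alpha<\omega_n/2$}\label{sec-small}

The kernel $\bar k$ has the positive value $\bar k(0)$ at the origin, where $k$ vanishes. We redistribute this value over nearby lattice points so as to dominate $k$ there. At large distances the subharmonicity of $|x|^{-\lambda}$ shows that nothing is lost.

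\subsection{Domination of the discrete kernel}

\begin{prop}\label{prop-dom}
Let $n\ge1$, $0<\alpha<1$ and $\rho=32n^2$. Assume that
\begin{equation}\label{hyp}
\sum_{0<|m|\le\rho}|m|^{4-\lambda}\le\bar k(0).
\end{equation}
Then for every critical pair $(p,q)$ we have $K=N$, and $K$ is not attained.
\end{prop}

\begin{proof}
Put $P(m)=k(m)/\bar k(0)$ for $0<|m|\le\rho$, and $P(m)=0$ for $|m|>\rho$. By \eqref{hyp} we can choose $P(0)\ge0$ so that $P$ is a probability distribution on $\Z^n$. We claim that
\begin{equation}\label{dom}
k(m)\le(P*\bar k)(m)\qquad\text{for all }m\in\Z^n .
\end{equation}
This is trivial for $m=0$. For $0<|m|\le\rho$ it follows from $(P*\bar k)(m)\ge P(m)\bar k(0)$.

Now let $|m|>\rho$. Take independent random vectors $Y$, with law $P$, and $U$, with density $\Lambda$. Put $X=Y+U$. The law of $X$ is invariant under permutations and sign changes of the coordinates, and
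\[
(P*\bar k)(m)=\E|m+X|^{-\lambda}.
\]
Each coordinate of $U$ has variance $1/6$, so the covariance matrix of $X$ is $v$ times the identity, with $v\ge1/6$. We have $|U|\le\sqrt n$, and $\E|Y|^4\le1$ by \eqref{hyp}. Hence
\[
|X|\le2|m|,\qquad \E|X|^4\le8(1+n^2)\le16n^2 .
\]
Write $|m+X|^2=|m|^2(1+\tau)$, where $\tau=(2m\cdot X+|X|^2)/|m|^2$. Almost surely $\tau>-1$. Odd functions of $X$ have mean zero, so
\[
\E\tau=\frac{nv}{|m|^2},\qquad \E\tau^2\ge\frac{4v}{|m|^2},
\]
and
\[
\E\tau^3=\frac{12\,\E\big[(m\cdot X)^2|X|^2\big]+\E|X|^6}{|m|^6}\le\frac{16\,\E|X|^4}{|m|^4}\le\frac{256n^2}{|m|^4}.
\]
Let $\beta=\lambda/2$. The fourth derivative of $(1+\tau)^{-\beta}$ is positive on $(-1,\infty)$, and therefore
\[
(1+\tau)^{-\beta}\ge1-\beta\tau+\frac{\beta(\beta+1)}2\tau^2-\frac{\beta(\beta+1)(\beta+2)}6\tau^3 .
\]
We take expectations, and use $2(\beta+1)-n=2-\alpha>1$ and $(\beta+1)(\beta+2)\le4n^2$. The result is
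\[
\E(1+\tau)^{-\beta}\ge1+\frac{\beta}{6|m|^2}\Big(1-\frac{1024n^4}{|m|^2}\Big)\ge1 .
\]
This proves \eqref{dom}.

By \eqref{dom}, Young's inequality and Lemma \ref{lem-bar}, every nonzero $f\in\ell^p$ satisfies
\[
\|Tf\|_{\ell^q}\le\big\|P*\bar k*|f|\big\|_{\ell^q}\le\big\|\bar k*|f|\big\|_{\ell^q}<N\|f\|_{\ell^p}.
\]
Together with Proposition \ref{prop-ge}, this gives both assertions.
\end{proof}

\subsection{Sharp constant and nonexistence of maximizers}

It remains to estimate the two sides of \eqref{hyp}.

\begin{lem}\label{lem-diag}
For $n\ge1$ and $0<\alpha<1$ we have
\[
\bar k(0)\ge\frac{\sigma_n}\alpha-\sigma_n\Big(1+\frac12\log n\Big).
\]
\end{lem}

\begin{proof}
For $|x|\le1/\sqrt n$ we have $\Lambda(x)\ge1-\sum|x_i|\ge1-\sqrt n\,|x|$. Hence
\[
\bar k(0)\ge\sigma_n\int_0^{1/\sqrt n}(1-\sqrt n\,t)\,t^{\alpha-1}\,dt=\frac{\sigma_n}\alpha\cdot\frac{n^{-\alpha/2}}{1+\alpha}.
\]
The last factor is at least $\exp\big(-\alpha(1+\frac12\log n)\big)\ge1-\alpha(1+\frac12\log n)$.
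\end{proof}

\begin{lem}\label{lem-count}
For all sufficiently large $n$,
\[
\sum_{1<|m|\le32n^2}|m|^{-n}\le n^9\,2^{-n/2}.
\]
\end{lem}

\begin{proof}
If $|m|<3$, then $\sum|m_i|\le|m|^2\le8$. So $m$ is a sum of eight vectors from $\{0,\pm e_1,\dots,\pm e_n\}$. The points with $1<|m|<3$ therefore contribute at most $(2n+1)^82^{-n/2}$.

For $R\ge3$ and $t>0$,
\[
\#\{m\in\Z^n:|m|\le R\}\le e^{tR^2}\Big(\sum_{j\in\Z}e^{-tj^2}\Big)^n\le e^{tR^2}\big(1+\sqrt{\pi/t}\big)^n .
\]
Choose $t=n/(2R^2)$. Since $\sqrt e/3<0.55$, we obtain, for large $n$ and all $R\ge3$,
\[
\#\{m\in\Z^n:|m|\le R\}\le R^n\Big(\frac{\sqrt e}R+\sqrt{\frac{2\pi e}n}\Big)^n\le(0.6R)^n .
\]
Hence each shell $R\le|m|<(1+1/n)R$ with $R\ge3$ contributes at most $e\,(0.6)^n$. The range $3\le|m|\le32n^2$ is covered by $O(n\log n)$ such shells. As $0.6<2^{-1/2}$, the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-sharp}.}
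Let $n$ be large, so that in particular $\alpha<1$. By hypothesis,
\[
\frac{\sigma_n}\alpha\ge\frac{2n}{1-(3/4)^n}\ge2n+2n(3/4)^n .
\]
Lemma \ref{lem-diag} and \eqref{sigma} give
\[
\bar k(0)\ge2n+2n(3/4)^n-(2+\log n)2^{-n/2}.
\]
On the other hand $4-\lambda<5-n$, so Lemma \ref{lem-count} gives
\[
\sum_{0<|m|\le32n^2}|m|^{4-\lambda}\le2n+(32n^2)^5n^9\,2^{-n/2}.
\]
Since $2^{-1/2}<3/4$, condition \eqref{hyp} holds for all $n\ge n_0$, where $n_0$ is an absolute constant. The theorem now follows from Proposition \ref{prop-dom}. \qed

\begin{rem}
The criteria above give some information in lower dimensions. For instance, let $n=8$, $\alpha=6$ and $q=p'=8$. Lieb's formula \cite{Lieb} gives $N=\frac{\pi}{360}\,840^{3/4}<1.37$, while \eqref{point} gives $K\ge16^{1/8}=\sqrt2$. So $K$ is attained. In the other direction, Lemma \ref{lem-diag} shows that \eqref{hyp} holds in any fixed dimension once $\alpha$ is small enough.
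\end{rem}

\begin{rem}
Let $n\ge\max\{36,n_0\}$. By Proposition \ref{prop-pos} and Theorems \ref{thm-sharp} and \ref{thm-mass}, the function $\alpha\mapsto Z(n-\alpha)$ has a zero in the interval
\[
\Big[\big(1-(3/4)^n\big)\frac{\omega_n}2,\ \frac{\omega_n}2\Big).
\]
It is natural to expect that the transition occurs exactly at such a zero. We have not proved this. It would require a converse to Theorem \ref{thm-mass} that is finer than the pointwise comparison \eqref{dom}.
\end{rem}

\end{document}
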